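# SU(2)-invariant negative Einstein metrics on line bundles over ℂP¹: prescribed conformal infinity and the boundary of the moduli space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every SU(2)-invariant conformal class on $S^3/\mathbb Z_4$ is the conformal infinity of a complete Einstein metric on $\mathcal O(-4)$. We also give an explicit unbounded region of initial data that produce such metrics. On $\mathcal O(-1)$, $\mathcal O(-2)$ and $\mathcal O(-4)$, the boundary of the conformally compact family consists of complete asymptotically complex hyperbolic metrics. On $\mathcal O(-2)$ we determine all complete invariant negative Einstein metrics. No computer assistance is used.

## 1. Introduction

Let $\sigma_i$ be left-invariant forms on SU(2) with $d\sigma_1=\sigma_2\wedge\sigma_3$ and cyclically. An SU(2)-invariant metric with $\operatorname{Ric}=-3g$ near the zero section (the *bolt*) of $\mathcal O(-p)$ can be written [Da, D1] as
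$$g=dt^2+a^2\sigma_1^2+b^2\sigma_2^2+c^2\sigma_3^2,\qquad a(0)=0,\quad a'(0)=p/2,\quad b(0)=c(0)=h .$$
Unless $p\in\{1,2,4\}$, one has $b\equiv c$. For $p\in\{1,2,4\}$ the local solutions $g_{h,\kappa}$ are parametrised by
$$h>0,\qquad \kappa=\lim_{t\to0}t^{-4/p}\log(b/c)\in\mathbb R .$$
Changing the sign of $\kappa$ exchanges $b$ and $c$. For $p=4$ we also use the parameter $b_1=b'(0)=h\kappa/2$ of [W].

We call $g_{h,\kappa}$ *complete* if it exists for all $t>0$. Two kinds of complete solution occur.

* **AH** (asymptotically hyperbolic): $e^{-t}(a,b,c)$ tends to a positive triple $(a_\infty,b_\infty,c_\infty)$. The metric is conformally compact, with conformal infinity $[a_\infty^2\sigma_1^2+b_\infty^2\sigma_2^2+c_\infty^2\sigma_3^2]$.
* **ACH** (asymptotically complex hyperbolic, cf. [Bi]): after permuting $a,b,c$, the functions $e^{-\sqrt2t}a$, $e^{-t/\sqrt2}b$, $e^{-t/\sqrt2}c$ converge exponentially to positive limits. The curvature tends to that of $\mathbb CH^2$.

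Let $\Omega_p$ be the set of AH parameters, and define
$$\Phi=(\Phi_1,\Phi_2):\Omega_p\to\mathbb R^2,\qquad \Phi=\Big(\log\frac{a_\infty^2}{b_\infty c_\infty},\ \log\frac{b_\infty}{c_\infty}\Big).$$

### Previous results

The metrics with $b\equiv c$ are explicit [BB, PP], and their conformal infinities are Berger metrics (see [MPS]). Dancer and Strachan [DS] treated the Kähler case and found a complete one-parameter family on $\mathcal O(-2)$. Hitchin [H] integrated the half-conformally flat case and filled every left-invariant conformal class on $S^3$ by an Einstein metric on the ball. The recent existence results [Y1, Y2] for Yamabe-positive classes also concern the ball.

For the general equations on $\mathcal O(-p)$, the best results I know are local in the parameters.

* Donovan [D1] proved existence in an unquantified neighbourhood of the AH metrics with $\kappa=0$. He observed numerically that the Dancer–Strachan metrics lie on the boundary of the family.
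* Wang [W] proved, with computer assistance, that $\Omega_4$ contains an unquantified neighbourhood of $(h,b_1)=(1.5,0.1)$. He asked where the boundary of $\Omega_4$ lies and what happens there.

For numerical solutions with $p=1$, see also [BHV].

### New results

**Theorem A.** *The map $\Phi:\Omega_4\to\mathbb R^2$ is proper and has degree $\pm1$. Hence every SU(2)-invariant conformal class on $S^3/\mathbb Z_4$ is the conformal infinity of a complete SU(2)-invariant Einstein metric on $\mathcal O(-4)$.*

There is no smallness assumption and no assumption on the Yamabe sign.

**Theorem B.** *Let $p\in\{1,2,4\}$.*

1. *Every complete $g_{h,\kappa}$ is AH or ACH. A solution is AH if and only if, at some single time, $a'>\frac{b^2+c^2-a^2}{2bc}$ and its two cyclic permutations hold.*
2. *The set $\Omega_p$ and the set of incomplete parameters are open. Every point of $\partial\Omega_p\cap\{h>0\}$ gives a complete ACH Einstein metric.*
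3. *For $p=1,4$ and every $h>0$, there is $\kappa>0$ such that $g_{h,\kappa}$ is ACH and is neither Kähler nor half-conformally flat.*

**Theorem C.** *Let $p=4$.*

1. *The solution is AH whenever*
$$4|b_1|+\sqrt{3\,|h^2+4b_1^2-1|}<\sqrt{9h^2+4b_1^2-1}. \tag{$*$}$$
*This region contains $\{h\ge 3/4,\ |b_1|\le h/4\}$. On the axis $b_1=0$ the condition reads $h>1/\sqrt3$ and is also necessary.*
2. *The solution is half-conformally flat if and only if $h^2+4b_1^2=1$. This whole half-ellipse lies in $\Omega_4$.*
3. *The solution is incomplete if $b_1\ne0$ and $3h^2+4b_1^2\le1$. It is also incomplete if $|b_1|>C(1+h)$, for an absolute constant $C$.*

Parts 1 and 2, with Remark 7 below, contain the main theorem of [W]. By part 3, linear growth in $h$ is the correct order for the width of $\Omega_4$. The metrics in part 2 belong to the class integrated in [H], and I do not claim that they are new.

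**Theorem D.** *Let $p=2$, so that $\kappa=(b''(0)-c''(0))/2h$. For every $h>0$, the solution $g_{h,\kappa}$ is*

* *AH if $|\kappa|<3/4$;*
* *ACH and Kähler (a Dancer–Strachan metric) if $|\kappa|=3/4$;*
* *incomplete if $|\kappa|>3/4$.*

*Two AH solutions whose triples $(a_\infty:b_\infty:c_\infty)$ agree up to permutation are isometric. The round conformal class is not attained.*

**Credit for methods.** We work with the connections on $\Lambda^\pm$. Their evolution equations, invariant cones for them and for differences of curvature eigenvalues, and a maximum principle for the ratios of $a,b,c$ were used on closed manifolds by Broder [Br] and Donovan [D2]. The use of a degree for the conformal infinity map goes back to Anderson [A]. The uniqueness proof in Theorem D is a nonlinear ODE analogue of the rigidity arguments for definite connections in [FKS, F].

## 2. The equations

Throughout, $\{i,j,k\}=\{1,2,3\}$, sums run over $i$, and $C$ denotes a positive constant that may change from line to line.

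Put $\varepsilon=1/h$ and $(f_1,f_2,f_3)=(a,b/h,c/h)$. Define
$$V=f_1f_2f_3,\quad L_i=\frac{f_i'}{f_i},\quad H=\sum L_i,\quad (n_1,n_2,n_3)=\frac{(\varepsilon^2f_1^2,\ f_2^2,\ f_3^2)}{V}.$$
Thus $n_1:n_2:n_3=a^2:b^2:c^2$. Put $R_i=\frac12\big(n_i^2-(n_j-n_k)^2\big)$ and $S=\sum R_i$. The equation $\operatorname{Ric}=-3\lambda g$ becomes
$$L_i'=-HL_i+R_i+3\lambda,\qquad n_i'=n_i(2L_i-H), \tag{1}$$
$$H^2-|L|^2=S+6\lambda . \tag{2}$$
We study these equations for all $\lambda\ge0$ and $\varepsilon\ge0$. The cases $\lambda=0$ and $\varepsilon=0$ will arise as limits.

With $q_i=\frac12(n_j+n_k-n_i)$, set
$$x_i=L_i-q_i,\quad y_i=L_i+q_i,\quad \beta_i=x_jx_k+n_ix_i,\quad \alpha_i=y_jy_k-n_iy_i .$$
The inequalities in Theorem B(1) say that all $x_i>0$. Direct computation from (1) and (2) gives
$$(f_ix_i)'=f_i\beta_i,\qquad (f_iy_i)'=f_i\alpha_i,\qquad \sum\beta_i=\sum\alpha_i=3\lambda, \tag{3}$$
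$$\beta_i'=x_j(\beta_k-\beta_i)+x_k(\beta_j-\beta_i). \tag{4}$$
The numbers $-\alpha_i$ and $-\beta_i$ are the eigenvalues of the curvature operator on $\Lambda^+$ and $\Lambda^-$. See [Br, §2], where $R_i,A_i,B_i$ denote our $n_i/2,y_i,x_i$.

Fix $p\in\{1,2,4\}$ and put $\nu=4/p$.

**Lemma 1.** *For $\lambda,\varepsilon\ge0$ and $\kappa\in\mathbb R$, there is a unique solution of (1), (2) near $t=0$ of the form*
$$f_1=\tfrac p2te^{t\xi},\qquad f_2f_3=e^w,\qquad f_2/f_3=e^{t^\nu v},$$
*with $\xi$ smooth and odd, $w,v$ smooth and even, $w(0)=0$ and $v(0)=\kappa$. It depends continuously on $(\lambda,\varepsilon,\kappa)$, and*
$$\begin{aligned}
x_1&=(1-\tfrac\nu2)t^{-1}+O(t), & y_1&=(1+\tfrac\nu2)t^{-1}+O(t),\\
x_2+x_3&=\big(3\lambda+(1-\tfrac p2)\varepsilon^2\big)t+O(t^3),\quad & y_2+y_3&=\big(3\lambda+(1+\tfrac p2)\varepsilon^2\big)t+O(t^3),\\
x_2-x_3&=2\nu\kappa t^{\nu-1}+O(t^{\nu+1}), & y_2-y_3&=O(t^{\nu+1}).
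\end{aligned} \tag{5}$$

*Proof.* We use [FH, Theorem 4.7]. It states that a problem $\eta'=t^{-1}M_{-1}(\eta)+M(t,\eta)$, $\eta(0)=\eta_0$, with $M_{-1}$ and $M$ smooth, has a unique smooth solution if $M_{-1}(\eta_0)=0$ and $dM_{-1}(\eta_0)$ has no positive integer eigenvalue. The solution depends continuously on such $\eta_0$.

We have
$$R_1=\tfrac12n_1^2-2f_1^{-2}\sinh^2(t^\nu v),\qquad R_2+R_3=n_1(n_2+n_3-n_1),$$
$$R_2-R_3=2f_1^{-2}\sinh(2t^\nu v)-n_1(n_2-n_3).$$
With $U=(t\xi)'$, $W=w'$ and $Z=v'$, system (1) becomes
$$\xi'=\frac{U-\xi}t,\qquad U'=-\frac{2U+W}t+\cdots,\qquad W'=-\frac Wt+\cdots,$$
$$Z'=-\frac{(2\nu+1)Z+\nu v(U+W+2\nu\xi)}t+\cdots,$$
where the dots are smooth in $t$, the unknowns and the parameters.

Adjoin $\lambda,\varepsilon$ as constant unknowns. The singular part vanishes at $\xi=U=W=Z=0$, and its differential there is triangular with nonpositive eigenvalues. So the cited theorem applies. The parities follow from uniqueness and the symmetry $t\mapsto-t$.

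Along (1), the quantity $V^2(H^2-|L|^2-S-6\lambda)$ is constant. It tends to $0$ at $t=0$, so (2) holds. Finally, $W'+HW=R_2+R_3+6\lambda$ gives $W=(3\lambda+\varepsilon^2)t+O(t^3)$, and (5) follows by substitution. ∎

The form in Lemma 1 is exactly the smoothness condition at the bolt [VZ; D2, §2]. So $g_{h,\kappa}$ is the solution with parameters $(1,1/h,\kappa)$. From now on, *solution* means the maximal extension of a solution from Lemma 1.

If $\kappa=0$, then $f_2\equiv f_3$ by uniqueness. The rescaling $(L,n)(t)\mapsto \ell\,(L,n)(\ell t)$ acts on the parameters by
$$(\lambda,\varepsilon,\kappa)\mapsto(\ell^2\lambda,\ \ell\varepsilon,\ \ell^\nu\kappa). \tag{6}$$

**Lemma 2.**

(a) *A solution extends past any finite time up to which $H$ is bounded below.*

(b) *It is complete if and only if $H\ge-3\sqrt\lambda$ throughout. Hence completeness is a closed condition on $(\lambda,\varepsilon,\kappa)$.*

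(c) *If it is complete, then $H$ and $\int_t^{t+1}|L|^2$ are bounded for $t\ge1$. Hence $f_i$, $V$ and $n_i$ vary by a bounded factor on unit intervals in $[1,\infty)$.*

*Proof.* Equations (1) and (2) give
$$H'=3\lambda-|L|^2\le3\lambda-H^2/3 .$$
So $H$ is bounded above away from $t=0$, and it blows up in finite time once $H<-3\sqrt\lambda$.

If $H$ is bounded below on $[t_0,T)$ with $T<\infty$, then $\int_{t_0}^T|L|^2<\infty$. The second equation of (1) then bounds $n$, and the first bounds $L$. This proves (a) and (b). Integrating $H'=3\lambda-|L|^2$ gives (c). ∎

**Lemma 3.** *Let $X=x_1x_2x_3$.*

(a) *Each of the four open octants of $x$-space on which $X>0$ is forward invariant.*

(b) *A solution that enters the positive octant is complete. A solution that enters one of the other three is incomplete.*

(c) *If exactly one $x_i$ vanishes at some time, then $X'>0$ there. If two vanish at some time $t>0$, they vanish identically.*

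(d) *If $\lambda>0$, then all $y_i>0$ for $t>0$.*

*Proof.* By (3) and $H=\sum x_i+\frac12\sum n_i$,
$$X'=\tfrac12\sum x_i^2(x_j-x_k)^2+\tfrac12X\sum n_i . \tag{7}$$
This proves (a) and the first part of (c). The second part of (c) holds because the equations (3) for $(x_j,x_k)$ are linear and homogeneous in that pair.

In the positive octant $H>0$, so Lemma 2(a) gives completeness. If $x$ is a permutation of $(r_1,-r_2,-r_3)$ with all $r_i>0$, then (7) gives
$$\frac{X'}X\ge\frac{r_2r_3}{r_1}+r_1\Big(\frac{r_2}{r_3}+\frac{r_3}{r_2}\Big)-r_1+r_2+r_3\ge r_1+r_2+r_3\ge3X^{1/3}.$$
So the solution exists only for a finite time. This proves (b).

The product $Y=y_1y_2y_3$ satisfies (7) with $(x,n)$ replaced by $(y,-n)$. Thus $Y'\ge-\frac12Y\sum n_i$, and (d) follows from (5). ∎

Put
$$N=\max_i n_i,\qquad \mu=\sqrt{NV}=\max(\varepsilon f_1,f_2,f_3),\qquad u_j=\log(N/n_j)\ge0,$$
with $u_1\equiv\infty$ if $\varepsilon=0$.

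**Lemma 4.**

(a) *The function $V\mu'/\mu$ is nondecreasing and is at least $3\lambda\int_0^tV$.*

(b) *The functions $u_2,u_3$ are nondecreasing. On a complete solution, each $u_j$ is either bounded on $[1,\infty)$ or tends to $\infty$.*

(c) *Suppose the solution is complete and $u_j$ is bounded on $[1,\infty)$. If $j=1$, suppose also that $\int_1^\infty V^{-1}<\infty$. Then*
$$\int_1^\infty n_j(N-n_j)\,\Theta\,dt<\infty,\qquad\text{where }\ \Theta(t)=V(t)\int_t^\infty V^{-1}.$$

*Proof.* By (1), $(VL_i)'=V(R_i+3\lambda)$. Where $n_i=N$, we have $R_i\ge0$ and
$$R_i-R_j=(n_i-n_j)(n_i+n_j-n_k)\ge n_j(N-n_j).$$
Solutions are real analytic for $t>0$. So $\mu$ and the finite $u_j$ are piecewise smooth. Since they are maxima of smooth functions, their derivatives can only jump upwards. Hence, as distributions,
$$(V\mu'/\mu)'\ge3\lambda V,\qquad (Vu_j')'\ge2Vn_j(N-n_j)\ge0 .$$
At $t=0$ the functions $V\mu'/\mu$, $Vu_2'$ and $Vu_3'$ tend to $0$. This gives (a) and the monotonicity of $u_2,u_3$. Each finite $u_j$ is eventually monotone, which completes (b).

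For (c), integrate the second inequality from $1$ to $t$, divide by $V(t)$, integrate again, and exchange the order of integration. ∎

## 3. The two kinds of end

In this section $\lambda=1$. The system (1) on $\mathbb R^6$ has the equilibria
$$P_0:\quad L=(1,1,1),\quad n=0;$$
$$P_i:\quad L_i=n_i=\sqrt2,\quad L_j=L_k=\tfrac1{\sqrt2},\quad n_j=n_k=0 .$$
At $P_0$ we have $x=\alpha=\beta=(1,1,1)$. At $P_i$ we have $x_i=3/\sqrt2$, $\alpha=(1,1,1)$, $\beta_i=3$ and $\beta_j=\beta_k=0$. This is the curvature of $\mathbb CH^2$.

**Lemma 5.**

(a) *Convergence to $P_0$ is an open condition on $(\varepsilon,\kappa)\in[0,\infty)\times\mathbb R$. Under this condition the limits $\bar n_i=\lim e^tn_i$ exist and are continuous in $(\varepsilon,\kappa)$. They are positive, except that $\bar n_1=0$ when $\varepsilon=0$. If $\varepsilon>0$, the metric is AH and $L_i=1+O(e^{-2t})$.*

(b) *If $\varepsilon>0$ and the solution tends to $P_1$, $P_2$ or $P_3$, the metric is ACH.*

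*Proof.* (a) The linearisation at $P_0$ has eigenvalues $-1,-1,-1,-3,-3,-6$. So its basin is open, and convergence is exponential, locally uniformly in the initial data. Integrating $(e^tn_i)'=e^tn_i(2L_i-H+1)$ gives the claims about $\bar n_i$.

The functions $\zeta_i=e^{2t}(L_i-1)$ satisfy
$$\zeta_i'=-\zeta_i-L_i(\zeta_1+\zeta_2+\zeta_3)+e^{2t}R_i .$$
The coefficient matrix tends to a stable matrix, and the forcing term converges. So $\zeta$ converges and $\zeta'\to0$.

With $\rho=e^{-t}$ we have $\frac d{d\rho}\log(\rho f_i)=-\rho\zeta_i$, and the $\rho$-derivative of this is $\zeta_i'-\zeta_i$. Hence $\rho^2g$ extends as a $C^2$ metric to $\rho=0$. A four-dimensional Einstein metric with a $C^2$ conformal compactification and smooth boundary metric is smoothly conformally compact [CDLS].

(b) The linearisation at $P_1$ is block triangular. The variables $n_2$, $n_3$, $L_2-L_3$ contribute the eigenvalues $-\sqrt2,-\sqrt2,-2\sqrt2$. The block of $(L_1,L_2+L_3,n_1)$ is
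$$\sqrt2\begin{pmatrix}-3&-1&1\\-1&-3&-2\\1&-1&0\end{pmatrix},$$
with eigenvalues $\sqrt2,-3\sqrt2,-4\sqrt2$. So $P_1$ is hyperbolic, and convergence to it is exponential. Integrating $f_i'/f_i=L_i$ gives the claim. The same applies to $P_2$ and $P_3$. ∎

**Proposition 6.** *Consider a complete solution with $\lambda=1$ and $\varepsilon\ge0$.*

(a) *It tends to $P_0$ if and only if it enters the positive octant.*

(b) *It tends to $P_0$ if two of the $u_j$ are bounded on $[1,\infty)$.*

(c) *If it does not tend to $P_0$, it tends to $P_1$, $P_2$ or $P_3$.*

*Proof.* **Step 1: growth.** Put $F=V\mu'/\mu$. Lemmas 2(c) and 4(a) give, for $t\ge2$,
$$C^{-1}V(t)\le3\int_0^tV\le F(t)\le\int_t^{t+1}F\le CV(t). \tag{8}$$
Hence $\mu'/\mu\ge C^{-1}$, and both $\mu$ and $V$ grow at least exponentially. Also $\Theta\ge C^{-1}$ on $[1,\infty)$, by Lemma 2(c).

**Step 2: if all $|R_i|$ are integrable at infinity, the solution tends to $P_0$.** We have $H'=9-H^2+S$. So the bounded function $\tilde H=H+\int_t^\infty S$ satisfies $\tilde H'=9-\tilde H^2+o(1)$, and therefore $H\to\pm3$. Since $V\to\infty$, the limit is $3$. The equation
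$$(L_i-1)'=-H(L_i-1)+(3-H)+R_i$$
now gives $L_i\to1$. Then $2L_i-H\to-1$, so $n\to0$.

**Step 3: proof of (a).** In the positive octant, (3) gives $\sum x_jx_k\le3$, so $X\le1$. By (7), $(\log X)'\ge\frac12\sum n_i$, so $\sum n_i$ is integrable. It is also bounded by $2H$. Thus the $|R_i|$ are integrable and Step 2 applies. The converse holds because $x=(1,1,1)$ at $P_0$.

**Step 4: proof of (b).** Let $u_i$ and $u_j$ be bounded. By Lemma 4(c) and Step 1, $N(N-n_i)$ and $N(N-n_j)$ are integrable.

The product $n_jn_kf_i^2$ is constant, and $f_i$ is comparable to $\mu$. So $Nn_k\le Cn_jn_k\le C\mu^{-2}$ is integrable too. Each of $|R_1|,|R_2|,|R_3|$ is at most $CN(|n_i-n_j|+n_k)$, so Step 2 applies.

**Step 5: proof of (c).** By (a) and Lemma 3(b), $X\le0$ for all $t$. By (b) and Lemma 4(b), there is an index $i$ such that eventually $N=n_i$, and $n_j/N,\ n_k/N\to0$.

For large $t$ we then have $N^2/4\le-S\le|L|^2+6$, by (2). Lemma 2(c) shows that $N$ is bounded, and (2) then bounds $L$. So the $\omega$-limit set is nonempty, compact and invariant.

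We have $n_j,n_k\to0$, so $R_j-R_k\to0$. The identity $(V(L_j-L_k))'=V(R_j-R_k)$ and (8) give $L_j-L_k\to0$. Also $L_i=\mu'/\mu\ge C^{-1}$ for large $t$.

At every $\omega$-limit point, therefore,
$$x_j=x_k,\qquad x_i=L_i+n_i/2>0,\qquad X\le0 .$$
This forces $x_j=x_k=0$, and (3) gives $n_ix_i=3$. So on the limit set
$$n_i>0,\qquad L_j=L_k=\frac{n_i}2,\qquad L_i=\frac3{n_i}-\frac{n_i}2,\qquad n_i'=3-\tfrac32n_i^2 .$$
The only solution of the last equation that is positive and bounded on all of $\mathbb R$ is $n_i\equiv\sqrt2$. Hence the limit set is $\{P_i\}$. ∎

Parts 1 and 2 of **Theorem B** follow from Lemmas 2, 3, 5 and Proposition 6. Lemma 5 also shows that $\Phi$ is continuous, since $a_\infty^2:b_\infty^2:c_\infty^2=\bar n_1:\bar n_2:\bar n_3$.

**Remark 7.** For a Kähler–Einstein metric, $\alpha$ or $\beta$ is everywhere a permutation of $(3,0,0)$. For a half-conformally flat Einstein metric, $\alpha$ or $\beta$ equals $(1,1,1)$. By (5), $\alpha_1(0)=-(1+p/2)\varepsilon^2<0$, so only $\beta$ can play either role. No AH solution is Kähler, since $\beta\to(1,1,1)$.

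Complete solutions with different $(h,|\kappa|)$ are not isometric. Indeed, the curvature operator has a positive eigenvalue at the bolt and none in the limit $t\to\infty$. So some coefficient of its characteristic polynomial is a nonconstant analytic function of $t$, and an isometry must map orbits to orbits. It then preserves the area of the bolt, the distance $t$, and the principal curvatures $L_i(t)$ up to order. These determine $(h,|\kappa|)$.

## 4. Proof of Theorem A

We first exclude Ricci-flat limits.

**Lemma 8.** *Let $\lambda=0$.*

(a) *For $p\in\{1,2,4\}$, the solution with $\varepsilon=0$ and $\kappa\ne0$ is incomplete.*

(b) *For $p=4$ and $\varepsilon>0$, no complete solution has both $u_2$ and $u_3$ bounded.*

*Proof.* (a) Here $R_2+R_3=0$, so $f_2f_3\equiv1$. The first equation of (1) becomes
$$f_1''=-2f_1^{-1}\sinh^2\log(f_2/f_3).$$
Thus $f_1\le pt/2$. By Lemma 4(b), $|\log(f_2/f_3)|=\frac12\max(u_2,u_3)$ is nondecreasing, and it is positive for $t>0$. A complete solution would have $f_1''\le-1/(Ct)$ for $t\ge1$. Then $f_1'\to-\infty$, contradicting $f_1>0$.

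(b) If $\kappa=0$, then (5) gives $x_1>0>x_2=x_3$ for small $t$. The solution is incomplete by Lemma 3(b).

Otherwise assume $\kappa>0$, and suppose that the solution is complete with $u_3$ bounded. Since $u_3$ is positive and nondecreasing, $n_3(N-n_3)\ge N^2/C$ for $t\ge1$.

From $H'\le-H^2/3$ we get $H\le3/t$, so $V/t^3$ is nonincreasing. Consequently, for $t\ge1$,
$$\Theta(t)\ge t/2,\qquad N^3\ge n_1n_2n_3=\varepsilon^2/V\ge1/(Ct^3).$$
Hence $n_3(N-n_3)\Theta\ge1/(Ct)$, which contradicts Lemma 4(c). ∎

Now let $p=4$, and use $(\varepsilon,\kappa)$ as coordinates on $\Omega_4$.

**Properness.** Let $(\varepsilon_m,\kappa_m)\in\Omega_4$ be a sequence on which $\Phi$ is bounded. The functions $u_2,u_3$ increase to limits determined by $\Phi$. So there is a constant $K$ with $u_2,u_3\le K$ for all $t$ and all $m$. This bound is invariant under rescaling.

Use (6) to rescale $(1,\varepsilon_m,\kappa_m)$ onto the compact set
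$$\{\lambda+\varepsilon^2+\kappa^2=1,\ \lambda\ge0,\ \varepsilon\ge0\},$$
and pass to a convergent subsequence. The limit solution is complete by Lemma 2(b), and it satisfies $u_2,u_3\le K$. By Lemma 8 it has $\lambda>0$.

So the original parameters $(\varepsilon_m,\kappa_m)$ converge, along this subsequence, to some $(\varepsilon,\kappa)$. By Proposition 6(b), the solution $(1,\varepsilon,\kappa)$ tends to $P_0$. If $\varepsilon=0$, Lemma 5(a) would give $\Phi_1(\varepsilon_m,\kappa_m)\to-\infty$. Hence $\varepsilon>0$ and $(\varepsilon,\kappa)\in\Omega_4$. So $\Phi$ is proper.

**The axis.** For $\kappa=0$ and small $t$, (5) gives
$$x_1>0,\qquad x_2=x_3=\tfrac12(3-\varepsilon^2)t+O(t^3).$$
So the solution tends to $P_0$ for $0\le\varepsilon<\sqrt3$ and is incomplete for $\varepsilon>\sqrt3$. By Lemma 5(a), $\Phi_1(\varepsilon,0)\to-\infty$ as $\varepsilon\to0$.

At $\varepsilon=\sqrt3$ the solution is ACH, by Theorem B(2). Its limit is $P_1$ because $b\equiv c$, so $u_2\to\infty$ along it. For $0<\varepsilon<\sqrt3$ and every $t$, monotonicity gives $\max(0,\Phi_1(\varepsilon,0))\ge u_2(t)$. By continuous dependence, $\Phi_1(\varepsilon,0)\to+\infty$ as $\varepsilon\uparrow\sqrt3$.

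**A sign rule.** *If $\Phi_1<0$ and $\kappa\neq0$, then $\kappa\Phi_2>0$.*

To see this, let $\kappa>0$. Then $u_3$ has a positive limit, so $\bar n_3<\max_i\bar n_i$. The inequality $\Phi_1<0$ gives $\bar n_1<\max_i\bar n_i$. So the maximum is $\bar n_2$, and $\Phi_2>0$. The case $\kappa<0$ is symmetric.

**The degree.** Since $\Phi$ is continuous and proper, its Brouwer degree is the same at every point of $\mathbb R^2$. We compute it at $(-1,0)$.

By the sign rule, the preimage of this point is a compact subset of the axis. Enclose it in the interior of a thin rectangle $[\varepsilon_0,\varepsilon_1]\times[-\delta,\delta]\subset\Omega_4$, with $\Phi_1<-1$ on the left side and $\Phi_1>-1$ on the right side.

On the boundary of the rectangle, the linear homotopy from $\Phi$ to $(\Phi_1,\kappa)$ avoids $(-1,0)$, by the sign rule. So does the linear homotopy from $(\Phi_1,\kappa)$ to
$$\big(-1+\varepsilon-\tfrac12(\varepsilon_0+\varepsilon_1),\ \kappa\big).$$
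This last map has degree $1$. Hence $\Phi$ has degree $1$ in these coordinates and is surjective.

Finally, a generator of $\mathbb Z_4$ acts on $(\sigma_1,\sigma_2,\sigma_3)$ with signs $(+,-,-)$. So any invariant metric on $SU(2)/\mathbb Z_4$ is diagonalised by a rotation in the $(\sigma_2,\sigma_3)$-plane. This rotation is induced by rotating the fibres of $\mathcal O(-4)$. Theorem A follows. ∎

## 5. Proofs of Theorems C and B(3)

Let $p=4$ and $\lambda=1$, and put
$$\omega=\tfrac12(1+\kappa^2-\varepsilon^2)=\frac{h^2+4b_1^2-1}{2h^2}.$$
By (3) and (5), $\beta$ is smooth up to $t=0$, and
$$x_1=\tfrac1{2t}+O(t),\qquad x_2(0)=\kappa=-x_3(0),\qquad\beta(0)=(1-2\omega,\ 1+\omega,\ 1+\omega). \tag{9}$$

### Proof of C(2)

By Remark 7 and (9), half-conformal flatness requires $\omega=0$. Conversely, let $\omega=0$ and put $Q=\sum(\beta_i-1)^2$. By (4),
$$Q'=-2\sum x_i(\beta_j-\beta_k)^2\le CQ$$
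near $t=0$, because $x_1>0$ and $x_2,x_3$ are bounded there. Since $Q(0)=0$, we get $\beta=(1,1,1)$ near $0$, and hence everywhere by (4).

The half-ellipse $\{\omega=0\}$ is connected. It meets $\Omega_4$ in a relatively open set containing $(h,b_1)=(1,0)$. A relative boundary point would be ACH, which is impossible when $\beta\equiv(1,1,1)$. ∎

### Ordering the curvature eigenvalues

The axis was treated in §4, so by symmetry assume $\kappa>0$. Let $J=(0,t_*)$ be the maximal interval on which the solution exists and $x_1,x_2>0>x_3$. Put
$$z=-x_3,\qquad d_1=\beta_2-\beta_3,\qquad d_2=\beta_3-\beta_1,\qquad d=d_1+d_2 .$$
Equation (4) gives
$$\beta_1'=x_2d_2-zd,\qquad \beta_2'=zd-x_1d_1, \tag{10}$$
$$d_1'=(z-2x_1)d_1+(z+x_2)d_2,\qquad d_2'=(z+x_1)d_1+(z-2x_2)d_2 .$$
By (9), $d_1(0)=0$ and $d_2(0)=3\omega$. The equation for $d_1$ then gives $d_1'(0)=3\kappa\omega$.

The off-diagonal coefficients of the system for $(d_1,d_2)$ are positive on $J$. So *$d_1$ and $d_2$ have the sign of $\omega$ throughout $J$.* For $\omega=0$ both vanish, by C(2). In every case $\beta_3$ lies between $\beta_1$ and $\beta_2$.

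### Proof of C(1)

Put $A=1+\omega/4$ and $B=3|\omega|/4$. Dividing $(*)$ by $2\sqrt2\,h$ turns it into
$$\kappa/\sqrt2<\sqrt A-\sqrt B. \tag{11}$$

Let $I(t)=\int_0^tz$ and $M=\max_i\beta_i$. By (10) and the signs of $d_1,d_2$, on $J$ we have
$$|d|'\le2z|d|,\qquad M'\le z|d| .$$
The initial values are $|d|(0)=3|\omega|$ and $M(0)=1-\frac\omega2+\frac32|\omega|$. Therefore $|d|\le3|\omega|e^{2I}$ and $M\le1-\frac\omega2+\frac32|\omega|e^{2I}$. Since $\beta_3$ is the middle eigenvalue,
$$\beta_3\ge\tfrac12(3-M)\ge A-Be^{2I}. \tag{12}$$

By Lemma 3(d), $L_i=\frac12(x_i+y_i)>\frac12x_i$. Hence on $J$
$$f_3^2\ge e^{-I},\qquad H\ge-z/2 .$$
Let $D=f_3z>0$. Then $D(0)=\kappa$, and $D'=-f_3\beta_3$ by (3).

Define $I_0\in(0,\infty]$ by $e^{2I_0}=A/B$. As long as $I\le I_0$,
$$(D^2/2)'=-f_3^2\beta_3I'\le-(Ae^{-I}-Be^I)I' .$$
Integrating gives
$$\int_0^{I(t)}(Ae^{-s}-Be^s)\,ds\le\kappa^2/2 .$$
The same integral taken up to $I_0$ equals $(\sqrt A-\sqrt B)^2$, which exceeds $\kappa^2/2$ by (11). So $I\le I_1$ on $J$ for some constant $I_1<I_0$.

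It follows that $\beta_3$ and $f_3$ have positive lower bounds on $J$. Thus $D'\le-1/C$, and $t_*<\infty$. Moreover $z=D/f_3$ is bounded, so $H$ is bounded below and the solution extends past $t_*$.

At $t_*$ we have $x_3\le0$ and $\beta_3=x_1x_2+n_3x_3>0$. So $x_1,x_2>0$ there. By maximality of $J$, $x_3(t_*)=0$, and then $x_3'(t_*)=\beta_3>0$. The solution enters the positive octant, so it is AH.

Finally, suppose $h\ge3/4$ and $|b_1|\le h/4$. Then $|\kappa|\le1/2$ and $-7/18\le\omega\le5/8$. Condition $(*)$ reads
$$2|\kappa|<\sqrt{8+2\omega}-\sqrt{6|\omega|}.$$
The right side increases for $\omega<0$ and decreases for $\omega>0$. Its values at the two endpoints are $(\sqrt{65}-\sqrt{21})/3$ and $(\sqrt{37}-\sqrt{15})/2$. Both exceed $1$, so $(*)$ holds. ∎

### Proof of C(3)

Suppose $3h^2+4b_1^2\le1$, that is, $\omega\le-1$. Then $\beta_1(0)\ge3$ and $\varepsilon^2>3$. On $J$ we have $\beta_1>\beta_3>\beta_2$, and (10) gives
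$$\beta_1'=(z-x_2)|d_2|+z|d_1|. \tag{13}$$
By (5), $z>x_2$ for small $t>0$. So $\beta_1>3$ for small $t>0$.

Also $f_2>f_3$ on $J$. This holds for small $t$, and $(\log(f_2/f_3))'=x_2+z-(n_2-n_3)$ is positive wherever $f_2=f_3$.

Put $E=f_2x_2+f_3x_3$, so that $E(0)=0$. As long as $\beta_1>3$, we have $\beta_2<0$ and
$$E'=f_3(3-\beta_1)+(f_2-f_3)\beta_2<0 .$$
Then $E<0$, so $z>x_2$, and $\beta_1'>0$ by (13). Hence $\beta_1$ is increasing and greater than $3$ on all of $J$, and $E$ is decreasing there.

Suppose the solution is complete. By Proposition 6, $\beta_1$ tends to $0$, $1$ or $3$, so $t_*<\infty$. At $t_*$ we have $E<0$, so $x_3<0$. By Lemma 3(c), exactly one of $x_1,x_2$ vanishes at $t_*$, and the solution enters an octant with $X>0$ and $x_3<0$. This contradicts Lemma 3(b).

For the second assertion, let $p\in\{1,2,4\}$. By Lemmas 8(a) and 2(b), all parameters near $(0,0,\pm1)$ are incomplete. Apply (6) with $\ell=|\kappa|^{-1/\nu}$. It follows that every complete $g_{h,\kappa}$ satisfies
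$$|\kappa|^{1/\nu}\le C(1+1/h). \tag{14}$$
For $p=4$ this gives $|b_1|\le C(1+h)$. ∎

### Proof of B(3)

We first show that for each $h>0$ there is $\kappa\ge0$ with $(h,\kappa)\in\Omega_p$. For $p=4$, use the axis if $h\ge1$ and the half-ellipse if $h<1$.

For $p=1$, take $\kappa=0$. By (5) and Lemma 3(c,d), $x_2=x_3>0$ and $L_2=L_3>0$ for all $t>0$. Since $R_1\ge0$, also $L_1>0$. So $H>0$ and the solution is complete. By symmetry its limit is $P_0$ or $P_1$. In either case $x_1>0$ eventually, so the solution enters the positive octant and is AH.

By openness and (14), the number $\sup\{\kappa:(h,\kappa)\in\Omega_p\}$ is positive and finite. It gives a boundary point of $\Omega_p$, hence an ACH metric.

This metric is not half-conformally flat, because $\beta$ tends to a permutation of $(3,0,0)$. For $p=1$ it is not Kähler, because $\beta_1(0)=-\varepsilon^2/2$. For $p=4$, the Kähler condition would force $\omega=-1$ by (9), and C(3) excludes this. ∎

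## 6. Proof of Theorem D

### Classification

For $p=2$ and $\lambda=1$, (5) gives
$$x_1=O(t),\qquad x_2=(\tfrac32+2\kappa)t+O(t^3),\qquad x_3=(\tfrac32-2\kappa)t+O(t^3).$$
By (3), $(f_1x_1)'=n_1f_1x_1+f_1x_2x_3$. So if $|\kappa|\ne3/4$, then $x_1$ has the sign of $x_2x_3$ for small $t$.

If $|\kappa|<3/4$, the solution starts in the positive octant and is AH. If $|\kappa|>3/4$, it starts in one of the other three octants with $X>0$ and is incomplete. The solutions with $|\kappa|=3/4$ therefore lie on $\partial\Omega_2$ and are ACH.

Letting $\kappa\to3/4$ from both sides shows that $x_1\equiv x_3\equiv0$ at $\kappa=3/4$. Two of the three connection forms on $\Lambda^-$ then vanish. So $\Lambda^-$ has a parallel section and the metric is Kähler. The case $\kappa=-3/4$ is symmetric.

### Uniqueness

Take an AH solution, and let $(a_1,a_2,a_3)$ be $(a,b,c)$ in any order. Relabel $x_i$, $L_i$ and $\beta_i$ accordingly. The solution lies in the positive octant for all $t>0$, so all $\beta_i>0$. Put
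$$m_i=a_ja_k,\qquad\Gamma_i=a_ix_i,\qquad\mathcal V=abc,\qquad r=\int_0^t\mathcal V .$$
With a dot denoting $d/dr$, equation (3) and the identity $L_j+L_k=x_j+x_k+n_i$ give
$$m_i\beta_i=\Gamma_i+\Gamma_j\Gamma_k,\qquad\dot\Gamma_i=\frac{\beta_i}{m_i},\qquad\dot m_i=\frac1{m_i}+\frac{\Gamma_j}{m_k}+\frac{\Gamma_k}{m_j}. \tag{15}$$

Take a second AH solution, marked with tildes and ordered so that $a_1:a_2:a_3$ and $\tilde a_1:\tilde a_2:\tilde a_3$ have the same limit. We compare the two at equal values of $r$. Set
$$\gamma_i=\tilde\Gamma_i-\Gamma_i,\qquad G=\sum\gamma_im_i,\qquad\tilde G=-\sum\gamma_i\tilde m_i .$$
By (15),
$$\gamma_i+\gamma_j\Gamma_k+\gamma_k\Gamma_j=\tilde m_i\tilde\beta_i-m_i\beta_i-\gamma_j\gamma_k .$$
Using this and $\sum\beta_i=\sum\tilde\beta_i=3$, we obtain
$$\dot G=\Pi-\sum\frac{\gamma_j\gamma_k}{a_ja_k},\qquad\Pi=\sum\tilde\beta_i\frac{(m_i-\tilde m_i)^2}{m_i\tilde m_i}\ge0 .$$
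The subtracted sum is at most $\frac13\big(\sum\gamma_i/a_i\big)^2=G^2/(3\mathcal V^2)$. Hence
$$\dot G\ge\Pi-\frac{G^2}{3\mathcal V^2}. \tag{16}$$

Near $r=0$, the quantity $\mathcal V^2$ is comparable to $r$ and $G=O(\sqrt r)$. So $G/\mathcal V^2$ is integrable there, and an integrating factor in (16) gives $G\ge0$. By symmetry, $\tilde G\ge0$.

Suppose $m\not\equiv\tilde m$. The same integrating factor gives $G>0$ for all large $r$. There (16) yields $\frac d{dr}(1/G)\le1/(3\mathcal V^2)$. The right side is integrable at infinity, because $\mathcal V\sim3r$. So
$$\liminf_{r\to\infty}\,(G+\tilde G)>0. \tag{17}$$

On the other hand, $L_i=1+O(e^{-2t})$ by Lemma 5. Hence
$$a_i=\phi_ir^{1/3}\big(1+O(r^{-2/3})\big),\qquad
\Gamma_i=a_iL_i-\frac{a_j^2+a_k^2-a_i^2}{2a_ja_k}=\phi_ir^{1/3}-\psi_i+O(r^{-1/3}).$$
Here $\phi_1\phi_2\phi_3=3$, so the constants $\phi_i$ and $\psi_i$ depend only on the limit of $a_1:a_2:a_3$. Thus $\gamma_i=O(r^{-1/3})$ and $m_i-\tilde m_i=O(1)$. It follows that
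$$G+\tilde G=\sum\gamma_i(m_i-\tilde m_i)\to0,$$
contradicting (17).

So $m\equiv\tilde m$, and therefore $a_i\equiv\tilde a_i$. Since $dt=dr/\mathcal V$, the two metrics are isometric.

Finally, suppose $a_\infty=b_\infty$. Applying the argument to the orderings $(a,b,c)$ and $(b,a,c)$ of one solution gives $a\equiv b$, which is false at the bolt. In particular, the round class is not attained. ∎

## 7. Remaining questions

We have not shown that $\Phi$ is injective on $\Omega_4$. We have also not located $\partial\Omega_1$ or $\partial\Omega_4$ exactly, or determined the image of $\Phi$ for $p=1,2$.
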